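\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Short proofs for product-free sets of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leader, Letzter, Narayanan and Walters proved that a product-free subset of the free semigroup over a finite alphabet has upper Banach density at most $1/2$. We prove this in a few lines, by averaging a single inequality. We also give a second short proof, based on Mantel's theorem, which works equally well in the free group.
\end{abstract}

\maketitle

\section{Introduction}

Call a set $S$ in a semigroup \emph{product-free} if the product of two of its elements, equal or not, never lies in $S$. In abelian settings, such sets are known as \emph{sum-free}.

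For the positive integers, one line explains why a sum-free set $S$ has density at most $1/2$: if $x \in S$, then $x+S$ is as dense as $S$ and is disjoint from it. Finite groups are much harder. The largest size of a sum-free set in a finite abelian group was determined by Green and Ruzsa~\cite{GR}. The non-abelian problem goes back to Babai and S\'os~\cite{BS}, and Gowers~\cite{Gowers} showed that some groups have no dense product-free sets at all.

Leader, Letzter, Narayanan and Walters~\cite{LLNW} took up the problem in the free semigroup, and found that the answer there is again $1/2$. The one-line argument fails in this setting, because a translate $xS$ is usually far sparser than $S$. The purpose of this note is to show that there is nevertheless a proof that is only a little longer.

\section{Our results}

Let $\F_\A$ denote the free semigroup over a finite nonempty alphabet $\A$, that is, the set of nonempty finite words over $\A$ under concatenation. (Admitting the empty word would change nothing, as no product-free set contains it.) For $S \subset \F_\A$ and $n \in \N = \{1,2,\dots\}$, let $d_S(n)$ be the proportion of the words of length $n$ that belong to $S$. The \emph{upper Banach density} of $S$ is
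\[
d^*(S) = \limsup_{|I| \to \infty} \frac{1}{|I|} \sum_{n \in I} d_S(n),
\]
where $I$ ranges over the finite intervals of $\N$. Our main result is a simpler proof of the following theorem from~\cite{LLNW}.

\begin{theorem}\label{thm:semigroup}
Every product-free set $S \subset \F_\A$ satisfies $d^*(S) \le 1/2$.
\end{theorem}

The words of odd length show that the constant cannot be improved.

Let us compare our proof with the earlier ones. The argument in~\cite{LLNW} replaces the single element $x$ by a set $W \subset S$ in which no word is a prefix of another. It is arranged that the weight $\sum_{w \in W} |\A|^{-|w|}$ is nearly $1$, so that $WS$ is nearly as dense as $S$. Most of the effort goes into building $W$. This is done one layer at a time, with a separate averaging argument to show that each step gains enough weight. Ortega, Ru\'e and Serra~\cite{ORS} give two versions of such a construction, one analysed through a polynomial recursion and the other through a density increment. Illingworth, Michel and Scott~\cite{IMS} obtain Theorem~\ref{thm:semigroup} as a case of a much more general result, with a correspondingly longer proof.

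Our observation is that nothing needs to be built, and that no lower bound on the weight is needed. Take $W$ to consist of \emph{all} the words of $S$ with no shorter prefix in $S$. Each word of $S$ is then a word of $W$ followed by a possibly empty word \emph{outside} $S$. As the weight of $W$ is at most $1$, it follows that $S$ is no denser than its complement.

The definitions above also make sense in the free group $\mathbf{F}_\A$, with $d_S(n)$ now the proportion of the reduced words of length $n$ that belong to $S$. The following statement was conjectured in~\cite{LLNW}. It was proved in~\cite{ORS} for the upper asymptotic density, by way of a reduction to subsemigroups in which no cancellation occurs, and in~\cite{IMS} for the upper Banach density.

\begin{theorem}\label{thm:group}
Every product-free set $S \subset \mathbf{F}_\A$ satisfies $d^*(S) \le 1/2$.
\end{theorem}

We prove this by a different argument, which uses neither prefix-free sets nor a reduction, and which also gives a second proof of Theorem~\ref{thm:semigroup}.

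Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:semigroup}. Section~\ref{sec:group}, which is independent of it, deals with Theorem~\ref{thm:group}. Section~\ref{sec:conc} has some closing remarks.

\section{Proof of the main result}\label{sec:main}

Fix a product-free set $S \subset \F_\A$. Write $d(n) = d_S(n)$ for $n \ge 1$, and put $d(n) = 0$ for $n \le 0$.

We need one inequality. It is a rearranged special case of~\cite[Proposition~2]{LLNW}, and we prove it directly, using a random infinite word as in~\cite{IMS}.

\begin{proposition}\label{prop:prefix}
There are reals $p_1, p_2, \ldots \ge 0$ with $\sum_i p_i \le 1$ such that
\begin{equation}\label{eq:main}
d(n) \le \sum_{i=1}^{\infty} p_i \bigl(1 - d(n-i)\bigr) \quad \text{for all } n \in \N.
\end{equation}
\end{proposition}

\begin{proof}
Let $a_1, a_2, \dots$ be independent uniformly random letters. Let $E_i$ be the event that $a_1 \cdots a_i$ lies in $S$ but no shorter prefix of it does, and let $p_i$ be its probability. These events are disjoint, so $\sum_i p_i \le 1$.

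If $a_1 \cdots a_n \in S$, then $E_i$ occurs for some $i \le n$, and since $S$ is product-free, the possibly empty word $a_{i+1} \cdots a_n$ is not in $S$. For each $i \le n$, the event $a_{i+1} \cdots a_n \notin S$ has probability $1 - d(n-i)$, and it is independent of $E_i$ because it involves different letters. The union bound gives~\eqref{eq:main}, the terms with $i > n$ being nonnegative.
\end{proof}

The theorem now follows by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:semigroup}]
Let $\delta = d^*(S)$, and take intervals $I_k \subset \N$ with $|I_k| \to \infty$ on which the average of $d(n)$ tends to $\delta$. For each fixed $i$, the average of $d(n-i)$ over $n \in I_k$ differs from that of $d(n)$ by at most $i/|I_k|$, so it also tends to $\delta$.

Average~\eqref{eq:main} over $n \in I_k$ and let $k \to \infty$. The $i$th term on the right always lies in $[0,p_i]$, so by dominated convergence we may take the limit term by term. This gives
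\[
\delta \le \sum_{i=1}^{\infty} p_i (1-\delta) \le 1 - \delta,
\]
and hence $\delta \le 1/2$.
\end{proof}

\section{Proof of the result for free groups}\label{sec:group}

Now fix a product-free set $S \subset \mathbf{F}_\A$, and write $d(n) = d_S(n)$. The idea is to cut a random word in several places, and to record in a graph which segments lie in $S$. The passage from sum-free sets to triangle-free graphs is the classical one behind Schur's theorem~\cite{Schur}, and labelling a pair of positions by the segment between them is familiar from applications of Ramsey's theorem to words.

We use Mantel's theorem~\cite{Mantel} that a triangle-free graph on $k$ vertices has at most $k^2/4$ edges, and recall its standard proof. The neighbours of a vertex of maximum degree $\Delta$ span no edge. Every edge therefore meets one of the other $k - \Delta$ vertices, so there are at most $\Delta(k-\Delta) \le k^2/4$ edges.

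\begin{proposition}\label{prop:mantel}
For any $k \ge 2$ and any integers $0 \le t_1 < t_2 < \dots < t_k$, we have
\[
\sum_{1 \le i < j \le k} d(t_j - t_i) \le \frac{k^2}{4}.
\]
\end{proposition}

\begin{proof}
Let $a_1 \cdots a_{t_k}$ be a uniformly random reduced word of length $t_k$. For $i < j$, put $w_{ij} = a_{t_i+1} \cdots a_{t_j}$. Every nonempty reduced word has exactly $2|\A|-1$ reduced one-letter extensions at each end, so $w_{ij}$ is a uniformly random reduced word of length $t_j - t_i$.

Form a graph on $\{1, \dots, k\}$ by joining $i < j$ whenever $w_{ij} \in S$. Since $w_{hi} w_{ij} = w_{hj}$ for $h < i < j$, this graph is triangle-free, so it always has at most $k^2/4$ edges. The sum in the statement is its expected number of edges.
\end{proof}

It remains to choose the cuts, which we do greedily.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Fix $\alpha < d^*(S)$ and set $t_1 = 0$. Given $t_1 < \dots < t_k$, the definition of $d^*(S)$ provides an interval $I \subset \N$ with $\sum_{n \in I} d(n) \ge \alpha |I| + t_k$. Translating $I$ by at most $t_k$ lowers this sum by at most $t_k$, so
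\[
\sum_{n \in I} d(n + t_k - t_i) \ge \alpha |I| \quad \text{for each } 1 \le i \le k.
\]
Summing over $i$, we find an $n \in I$ such that $t_{k+1} = t_k + n$ satisfies
\[
\sum_{i=1}^{k} d(t_{k+1} - t_i) \ge \alpha k.
\]
For the resulting sequence, Proposition~\ref{prop:mantel} gives $\alpha \binom{k}{2} \le k^2/4$ for every $k \ge 2$. Letting $k \to \infty$ yields $\alpha \le 1/2$, as required.
\end{proof}

\section{Conclusion}\label{sec:conc}

The argument of Section~\ref{sec:group} uses just one property of the random word: the distribution of a segment depends only on its length. It therefore shows more. If $X_1, X_2, \dots$ is a stationary sequence of random elements of any countable semigroup, and $S$ is a product-free subset of that semigroup, then
\[
\limsup_{|I| \to \infty} \frac{1}{|I|} \sum_{n \in I} \mathbb{P}(X_1 \cdots X_n \in S) \le \frac12.
\]
Taking the $X_i$ to be independent uniformly random letters recovers Theorem~\ref{thm:semigroup}.

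Illingworth, Michel and Scott~\cite{IMS} also settled the case of equality in Theorem~\ref{thm:semigroup}, confirming another conjecture from~\cite{LLNW}. They showed that if $S \subset \F_\A$ is product-free and $d^*(S) = 1/2$, then there is a set $\Gamma \subset \A$ such that every word of $S$ has an odd number of letters from $\Gamma$. We have not tried to reprove this. It would be interesting to know whether it can be deduced quickly from the stability of Mantel's theorem.

\end{document}
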